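# A short proof of Laporta's four-loop sunrise formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laporta conjectured, and Zhou proved, that the four-loop sunrise integral equals 4/3 times Watson's integral for the lattice $\mathbb Z^4$. We prove this with one linear change of variables and Cauchy's theorem on a half-disc. We then give a short derivation of Laporta's two hypergeometric evaluations of the same number. Only textbook facts are used.

## 1. Introduction

Define

$$
S=\int_{(0,\infty)^4}\frac{1}{\bigl(1+\sum_{k} x_k\bigr)\bigl(1+\sum_{k} x_k^{-1}\bigr)-1}\prod_{k=1}^4\frac{dx_k}{x_k},
\qquad
W=\int_{[0,\pi]^4}\frac{d\phi_1\,d\phi_2\,d\phi_3\,d\phi_4}{4-\sum_k\cos\phi_k}.
$$

**Theorem 1.** $S=\frac43W$.

**Theorem 2.** Let $\omega=\Gamma(\frac13)/\sqrt\pi$ and $L=\int_0^1{}_2F_1(\frac13,\frac23;1;x)^2\,(1-x)^{-1/2}\,dx$. Then

$$
S=\frac{4\sqrt3\,\pi^3}{27}\,L
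=\frac{4\pi^{5/2}}{\sqrt3}\left\{\frac{\sqrt3\,\omega^9}{2^6}\,
{}_4F_3\!\left(\begin{matrix}\frac16,\frac13,\frac13,\frac12\\ \frac23,\frac56,\frac56\end{matrix};1\right)
-\frac{2^4}{3\,\omega^{9}}\,
{}_4F_3\!\left(\begin{matrix}\frac12,\frac23,\frac23,\frac56\\ \frac76,\frac76,\frac43\end{matrix};1\right)\right\}.
$$

Laporta found these formulae numerically [7, 8], and Zhou proved them [12]. Theorem 1 is the main theorem of [12], and Theorem 2 is its hypergeometric companion. The further identities in [12, §3] are not treated here. The number $4W/\pi^4$ is the expected number of visits to the origin by simple random walk on $\mathbb Z^4$; see [4] for recent work on this constant.

### The previous proof

Zhou's proof is the only one I know. For Theorem 1 it starts from the standard formula $S=16\int_0^\infty tI_0K_0^5\,dt$ and combines three earlier results.

1. Glasser and Montaldi [5] expand $W$ in terms of the Domb numbers $\sum_k\binom nk^2\binom{2k}k\binom{2n-2k}{n-k}$.
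2. Bailey, Borwein, Broadhurst and Glasser [1, §4.1] express the odd moments of $I_0K_0^3$ through Domb numbers. Their proof matches a recurrence for Bessel moments [2] with the recurrence for Domb numbers. It also evaluates two initial moments from a dispersion integral.
3. Zhou [11] proves the sum rule $\pi^2\int_0^\infty tI_0^3K_0^3\,dt=3\int_0^\infty tI_0K_0^5\,dt$ by Hilbert transforms. A remark there gives a simpler proof by contour integration.

For Theorem 2, Zhou also uses a ${}_3F_2$ transformation that Rogers [10] obtained from modular identities. To evaluate $L$, he compares two Meijer $G$-functions through a fourth-order differential equation, and then eliminates a digamma series between two residue expansions.

### What is new

The theorems are Zhou's. The contribution of this paper is three simplifications of the proof.

- A Hadamard change of variables expresses $W$ directly through the asymptotic coefficients of $h^2$, where $h(z)=K_0(z)K_0(ze^{-i\pi})$. Theorem 1 then follows from a single contour argument, applied to $h^2$ and $h^3$. The Domb numbers, both recurrences and both initial integrals are no longer needed.
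- In this form of the coefficients, Rogers's transformation follows in a few lines from the Pfaff–Saalschütz sum.
- The differential equation and the digamma series are replaced by the fact that an odd function has integral zero.

Several ingredients are borrowed. The contour argument for $h^3$ is the one in Zhou's remark. Formula (6) below also appears in [11], where it is proved by Hilbert transforms and is linked to the Domb numbers only through [1]. The Hadamard substitution is the familiar triality of $D_4$, and its three-variable form gives the usual structure function of the diamond lattice (see [6] for background). The use of a Barnes integral and a Mellin transform in §3 follows [12]. Everything needed from these sources is proved below.

## 2. Proof of Theorem 1

We use three standard facts about Bessel functions [9, §§10.25, 10.31, 10.32, 10.40]. Write $\vartheta=z\,d/dz$.

**(B1)** Both $I_0$ and $K_0$ satisfy $\vartheta^2f=z^2f$. For $t>0$,

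$$
I_0(t)=\sum_{m\ge0}\frac{(t/2)^{2m}}{m!^2},\qquad K_0(t)=\frac12\int_0^\infty e^{-y-t^2/(4y)}\,\frac{dy}y .
$$

**(B2)** The function $K_0(z)+I_0(z)\log z$ is even and entire.

**(B3)** As $z\to\infty$, the function $\sqrt{2z/\pi}\,e^zK_0(z)$ has an asymptotic expansion in powers of $1/z$ with constant term $1$, uniformly in closed subsectors of $|\arg z|<3\pi/2$.

With $(x)_n$ the rising factorial, put

$$
a_k=\frac{(\frac12)_k^3}{k!},\qquad b_n=\frac{(\frac12)_n}{n!^3},\qquad c_n=\sum_{j+k=n}a_ja_k .
$$

Since $\sum_j\binom nj^2=\binom{2n}n$ and $(2n)!=4^n\,n!\,(\frac12)_n$, squaring the series for $I_0$ gives

$$
I_0(t)^2=\sum_{n\ge0}b_nt^{2n}. \tag{1}
$$

We show that $S$ and $\frac43W$ both equal $\frac{\pi^4}3\sum_n b_nc_n$.

### Step 1. The lattice integral

Let $\mathbb E$ denote the average over $(\mathbb R/2\pi\mathbb Z)^4$, and let $X=\frac14\sum_k\cos\phi_k$. Shifting every $\phi_k$ by $\pi$ changes the sign of $X$. Therefore

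$$
\frac4{\pi^4}\,W=\mathbb E\,\frac1{1-X}=\mathbb E\,\frac1{1-X^2}=\sum_{n\ge0}\mathbb E\,X^{2n}.
$$

Substitute

$$
\phi_{1},\phi_2=(\theta_1+\theta_2)\pm(\theta_3+\theta_4),\qquad \phi_{3},\phi_4=(\theta_1-\theta_2)\pm(\theta_3-\theta_4).
$$

This map has a nonsingular integer matrix. It sends nonconstant characters to nonconstant characters, so it preserves averages of trigonometric polynomials. The addition formula gives

$$
X=\cos\theta_1\cos\theta_2\cos\theta_3\cos\theta_4+\sin\theta_1\sin\theta_2\sin\theta_3\sin\theta_4 .
$$

The average of $\cos^p\theta\,\sin^q\theta$ vanishes when $p$ and $q$ are odd. By the beta integral, the average of $\cos^{2j}\theta\,\sin^{2k}\theta$ is

$$
w_{j,k}=\frac{(\frac12)_j(\frac12)_k}{(j+k)!}.
$$

The binomial theorem now gives $\mathbb E\,X^{2n}=\sum_{j+k=n}\frac{(2n)!}{(2j)!\,(2k)!}\,w_{j,k}^4=b_nc_n$. Hence

$$
W=\frac{\pi^4}4\sum_{n\ge0}b_nc_n. \tag{2}
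$$

### Step 2. The sunrise integral

This step is standard, and all its integrands are positive. Termwise integration gives $\int_0^\infty tI_0(t)e^{-Bt^2/4}\,dt=2e^{1/B}/B$. Inserting the integral in (B1) five times, we get

$$
16\int_0^\infty tI_0K_0^5\,dt=\int_{(0,\infty)^5}\frac{e^{-A+1/B}}{B}\prod_{k=0}^4\frac{dy_k}{y_k},
\qquad A=\sum_k y_k,\quad B=\sum_k y_k^{-1}.
$$

Put $y=\lambda\,(1,x_1,\dots,x_4)$, $p=1+\sum x_k$ and $q=1+\sum x_k^{-1}$. The integral over $\lambda$ is $q^{-1}\int_0^\infty e^{-\lambda(p-1/q)}\,d\lambda=1/(pq-1)$. Thus

$$
S=16\int_0^\infty tI_0K_0^5\,dt. \tag{3}
$$

### Step 3. The contour integral

Let $h(z)=K_0(z)K_0(ze^{-i\pi})$, which is holomorphic for $-\pi/2<\arg z<3\pi/2$. By (B2), $h(z)=O(\log^2|z|)$ near $0$, and

$$
h(\pm t)=K_0(t)^2\pm i\pi I_0(t)K_0(t)\qquad(t>0). \tag{4}
$$

We also have the classical expansion, uniform in the closed upper half-plane,

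$$
h(z)\sim\frac{i\pi}{2z}\sum_{k\ge0}\frac{a_k}{z^{2k}},\qquad\text{so that}\qquad h(z)^2\sim-\frac{\pi^2}4\sum_{n\ge0}\frac{c_n}{z^{2n+2}}. \tag{5}
$$

To check it, note that (B3) gives an expansion $h\sim\frac{i\pi}2\sum_m e_mz^{-m-1}$ with $e_0=1$. It holds in an open sector, so it may be differentiated termwise. As a product of two solutions of $\vartheta^2f=z^2f$, the function $h$ satisfies $\vartheta^3h=4z^2(\vartheta+1)h$. Hence $e_1=0$ and $4(m+2)e_{m+2}=(m+1)^3e_m$, which gives (5).

Now let $F$ be either $z^{2n}h^2$ or $h^3$. By (4), $F(-t)=\overline{F(t)}$. By (5),

$$
F(z)=P(z^2)+Cz^{-2}+O(|z|^{-3})
$$

for some polynomial $P$. Here $C=-\pi^2c_n/4$ in the first case and $C=0$ in the second.

Integrate $zF(z)$ around the upper half-disc of radius $T$. The logarithmic singularity at $0$ is harmless. The diameter contributes $2i\int_0^Tt\operatorname{Im}F(t)\,dt$. On the arc, $zP(z^2)$ contributes nothing, because it has an even primitive. So the arc contributes $i\pi C+O(1/T)$, and Cauchy's theorem gives

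$$
\int_0^\infty t\operatorname{Im}F(t)\,dt=-\frac\pi2\,C .
$$

By (4), $\operatorname{Im}h^2=2\pi I_0K_0^3$ and $\operatorname{Im}h^3=3\pi I_0K_0^5-\pi^3I_0^3K_0^3$. The two cases therefore read

$$
\int_0^\infty t^{2n+1}I_0K_0^3\,dt=\frac{\pi^2}{16}\,c_n, \tag{6}
$$

$$
3\int_0^\infty tI_0K_0^5\,dt=\pi^2\int_0^\infty tI_0^3K_0^3\,dt. \tag{7}
$$

All these integrals converge, since $K_0$ decays exponentially and $I_0K_0=O(1/t)$.

### Conclusion

Apply (3), then (7), then (1) and (6), and finally (2):

$$
S=\frac{16\pi^2}3\int_0^\infty t\,I_0^2\cdot I_0K_0^3\,dt=\frac{\pi^4}3\sum_{n\ge0}b_nc_n=\frac43\,W. \tag{8}
$$

The termwise integration is valid because every term is positive. ∎

**Remark.** Inserting $x^{2n}$ into the sum gives the one-parameter statement of [12, Proposition 2.1.1]. For $0\le x\le1$,

$$
\frac14\,\mathbb E\,\frac1{1-xX}=\frac14\sum_{n\ge0}b_nc_nx^{2n}=\frac4{\pi^2}\int_0^\infty t\,I_0(xt)^2I_0(t)K_0(t)^3\,dt .
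$$

## 3. Proof of Theorem 2

Write

$$
\langle f\rangle=\frac1{2\pi i}\int_{1/4-i\infty}^{1/4+i\infty}f(s)\,ds,\qquad H(y)={}_3F_2(\tfrac13,\tfrac12,\tfrac23;1,1;-y).
$$

Besides Plancherel's theorem and the basic properties of the gamma function, we use three classical formulae [9, (16.4.3), (15.4.20), (16.5.1)].

- **Pfaff–Saalschütz.** For integers $n\ge0$,
$$
{}_3F_2(-n,a,b;\,c,\,1+a+b-c-n;\,1)=\frac{(c-a)_n(c-b)_n}{(c)_n(c-a-b)_n}.
$$
- **Gauss.** For $\operatorname{Re}(c-a-b)>0$,
$$
{}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}.
$$
- **Barnes.** The analytic continuation of $H$ to all $y>0$ is
$$
H(y)=\frac{\sqrt3}{2\pi^{3/2}}\left\langle\frac{\Gamma(s)\Gamma(\frac13-s)\Gamma(\frac12-s)\Gamma(\frac23-s)}{\Gamma(1-s)^2}\,y^{-s}\right\rangle .
$$

### Step 1. The generating function

Let $d_n=c_n/n!^2=\sum_{j+k=n}\binom nj w_{j,k}^3$. Averaging $\cos^{2l}\theta\,\sin^{2l}\theta\,(\cos^2\theta+\sin^2\theta)^n$ gives

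$$
\sum_{j+k=n}\binom nj w_{j+l,k+l}=w_{l,l}=\frac{(\frac12)_l}{4^l\,l!}. \tag{9}
$$

Since $0<w_{j,k}\le1$, the case $l=0$ shows that $0<d_n\le1$.

Let $j+k=n$, so that $(\frac12-j)_n=(-1)^j(\frac12)_j(\frac12)_k$. The Pfaff–Saalschütz sum with $a=j+\frac12$, $b=k+\frac12$ and $c=1$ then says

$$
w_{j,k}^2=\sum_{l=0}^n\frac{(-n)_l\,(j+\frac12)_l\,(k+\frac12)_l}{l!^3}.
$$

Multiplying by $w_{j,k}$ gives

$$
w_{j,k}^3=\sum_{l=0}^n(-1)^l\frac{(n+2l)!}{(n-l)!\,l!^3}\,w_{j+l,k+l}.
$$

By (9), therefore,

$$
d_n=\sum_{l=0}^n(-1)^l\binom{n+2l}{3l}\frac{(3l)!}{l!^3}\,w_{l,l}.
$$

Now use $\sum_n\binom{n+2l}{3l}z^n=z^l(1-z)^{-3l-1}$ and $(3l)!=27^l\,l!\,(\frac13)_l(\frac23)_l$. We obtain

$$
\sum_{n\ge0}d_nz^n=\frac1{1-z}\,H\!\left(\frac{27z}{4(1-z)^3}\right), \tag{10}
$$

first for small $z$, and then for $0\le z<1$ by analytic continuation. This is Rogers's transformation [10]. Its coefficient form is due to Chan and Zudilin [3].

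### Step 2. Integrals for $S$ and $L$ on the same line

Since $(\frac12)_n/n!=\frac1\pi\int_0^1z^n\,dz/\sqrt{z(1-z)}$, equations (8) and (10) give

$$
S=\frac{\pi^3}3\int_0^1H\!\left(\frac{27z}{4(1-z)^3}\right)\frac{dz}{z^{1/2}(1-z)^{3/2}}.
$$

Insert Barnes's integral. Its gamma factor decays exponentially, and the $z$-dependent factor has modulus proportional to $(z(1-z))^{-3/4}$. So we may integrate over $z$ first. By the duplication and triplication formulae, that beta integral equals

$$
\Bigl(\frac4{27}\Bigr)^{s}\,\frac{\Gamma(\frac12-s)\Gamma(3s-\frac12)}{\Gamma(2s)}
=\frac{\Gamma(\frac12-s)\Gamma(s-\frac16)\Gamma(s+\frac16)}{3\sqrt\pi\,\Gamma(s)}.
$$

Hence

$$
S=\frac{\pi}{6\sqrt3}\,\langle M\rangle,\qquad
M(s)=\frac{\Gamma(\frac13-s)\Gamma(\frac23-s)\Gamma(\frac12-s)^2\,\Gamma(s-\frac16)\Gamma(s+\frac16)}{\Gamma(1-s)^2}. \tag{11}
$$

Next, for $\operatorname{Re}s>0$, termwise integration and Gauss's sum give

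$$
\mu(s):=\int_0^1t^{s-1}\,{}_2F_1(\tfrac13,\tfrac23;1;1-t)\,dt
=\frac1s\,{}_2F_1(\tfrac13,\tfrac23;s+1;1)
=\frac{\Gamma(s)^2}{\Gamma(s+\frac13)\Gamma(s+\frac23)}.
$$

Plancherel's theorem in the variable $\log t$ yields

$$
L=\langle|\mu|^2\rangle. \tag{12}
$$

On the line of integration, $|\mu(s)|^2=\mu(s)\mu(\frac12-s)$.

### Step 3. Comparing the two integrals

Put

$$
\kappa=\cos2\pi s,\qquad
R(s)=\frac{\Gamma(s)^2\,\Gamma(s-\frac16)\Gamma(s+\frac16)}{\Gamma(s+\frac12)^2\,\Gamma(s+\frac13)\Gamma(s+\frac23)}.
$$

For $\operatorname{Re}s\ge\frac14$, the function $R$ is holomorphic, and it is $O(|s|^{-2})$ by Stirling's formula. Closing the contour to the right gives $\langle R\rangle=0$.

On each line $s=N+\frac14+iy$ with $N\in\mathbb Z$, we have $\kappa=-i\sinh2\pi y$. In particular $|1+\kappa|\ge1$ and $|1+2\kappa|\ge1$ there. So the integrals

$$
U=\Bigl\langle\frac R{1+\kappa}\Bigr\rangle,\qquad V=\Bigl\langle\frac R{1+2\kappa}\Bigr\rangle
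$$

converge absolutely. On $\operatorname{Re}s=\frac14$, the reflection formula gives

$$
\frac MR=\frac{\pi^2\tan^2\pi s}{\sin\pi(s+\frac13)\,\sin\pi(s+\frac23)}=4\pi^2\Bigl(\frac3{1+2\kappa}-\frac2{1+\kappa}\Bigr),
$$

$$
\frac{|\mu|^2}R=\frac{\sin\pi(s-\frac16)\,\sin\pi(s+\frac16)}{\cos^2\pi s}=\frac{1-2\kappa}{2(1+\kappa)}=\frac3{2(1+\kappa)}-1 .
$$

Thus $\langle M\rangle=4\pi^2(3V-2U)$ and, by (12), $L=\frac32U$. Moreover,

$$
U-V=\Bigl\langle\frac{2\kappa\,|\mu|^2}{1-4\kappa^2}\Bigr\rangle=0,
$$

because $|\mu|^2$ is even in $y$ and $\kappa$ is odd. Together with (11), this proves the first equality of Theorem 2:

$$
S=\frac{2\pi^3}{3\sqrt3}\,V=\frac{4\sqrt3\,\pi^3}{27}\,L. \tag{13}
$$

### Step 4. The two ${}_4F_3$ series

Move the line of integration in $V$ to $\operatorname{Re}s=N+\frac14$, where the integral is $O(1/N)$, and let $N\to\infty$. The poles crossed are the simple poles of $1/(1+2\kappa)$. Its residue is $-1/(2\sqrt3\,\pi)$ at $s=n+\frac13$ and $+1/(2\sqrt3\,\pi)$ at $s=n+\frac23$. The contour runs clockwise, so (13) becomes

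$$
S=\frac{\pi^2}9\sum_{n\ge0}\Bigl[R(n+\tfrac13)-R(n+\tfrac23)\Bigr]. \tag{14}
$$

From the definition of $R$,

$$
\frac{R(n+\frac13)}{R(\frac13)}=\frac{(\frac16)_n(\frac13)_n^2(\frac12)_n}{n!\,(\frac23)_n(\frac56)_n^2},
\qquad
\frac{R(n+\frac23)}{R(\frac23)}=\frac{(\frac12)_n(\frac23)_n^2(\frac56)_n}{n!\,(\frac76)_n^2(\frac43)_n}.
$$

These are the terms of the two ${}_4F_3$ series in Theorem 2. Finally, reflection and duplication give

$$
\Gamma(\tfrac23)=\frac{2\sqrt\pi}{\sqrt3\,\omega},\qquad \Gamma(\tfrac16)=2^{-1/3}\sqrt{3\pi}\,\omega^2,\qquad \Gamma(\tfrac56)=\frac{2\pi}{\Gamma(\frac16)}.
$$

Hence $R(\frac13)=\frac9{16}\sqrt\pi\,\omega^9$ and $R(\frac23)=64\sqrt{3\pi}\,\omega^{-9}$. Substituting these values into (14) gives the second equality of Theorem 2. ∎

## References

1. D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser, *Elliptic integral evaluations of Bessel moments*, J. Phys. A 41 (2008), 205203; arXiv:0801.0891.
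2. J. M. Borwein and B. Salvy, *A proof of a recurrence for Bessel moments*, Experiment. Math. 17 (2008), 223–230.
3. H. H. Chan and W. Zudilin, *New representations for Apéry-like sequences*, Mathematika 56 (2010), 107–117.
4. R. E. Gaunt, *On Pólya's 4D random walk constant*, arXiv:2608.21816 (2026).
5. M. L. Glasser and E. Montaldi, *Staircase polygons and recurrent lattice walks*, Phys. Rev. E 48 (1993), R2339–R2342.
6. A. J. Guttmann, *Lattice Green functions in all dimensions*, J. Phys. A 43 (2010), 305205; arXiv:1004.1435.
7. S. Laporta, *Analytical expressions of 3 and 4-loop sunrise Feynman integrals and 4-dimensional lattice integrals*, Int. J. Mod. Phys. A 23 (2008), 5007–5020; arXiv:0803.1007.
8. S. Laporta, *High-precision calculation of the 4-loop contribution to the electron $g-2$ in QED*, Phys. Lett. B 772 (2017), 232–238.
9. F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
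10. M. D. Rogers, *New ${}_5F_4$ hypergeometric transformations, three-variable Mahler measures, and formulas for $1/\pi$*, Ramanujan J. 18 (2009), 327–340; arXiv:0704.2438.
11. Y. Zhou, *Hilbert transforms and sum rules of Bessel moments*, Ramanujan J. 48 (2019), 159–172; arXiv:1706.01068.
12. Y. Zhou, *On Laporta's 4-loop sunrise formulae*, Ramanujan J. 50 (2019), 465–503; arXiv:1801.02182.
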